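# Noether's and Weyl's bound in small characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract:** For every prime $p\ge7$ we construct a finite group of order prime to $p$ whose Noether number is larger in characteristic $p$ than in characteristic zero. This answers a question of Knop. We also remove the restrictions on the characteristic from his two main theorems. The relative Noether bound holds whenever the index of the subgroup is invertible, and Weyl's bound for vector invariants holds for every linearly reductive group. In particular, the Noether number is attained on the regular representation in every non-modular characteristic.

## 1. Introduction

For a graded commutative ring $A$ let $\beta(A)$ be the least $d$ such that $A$ is generated in degrees $\le d$. The *Noether number* $\beta_k(G)$ of a finite group $G$ is the supremum of $\beta(k[V]^G)$ over all representations $V$ over the field $k$. By Noether [N], Fleischmann [Fl1] and Fogarty [Fo] it is at most $|G|$ if $|G|\in k^\times$.

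Knop [Kn, §4] showed that $\beta_k(G)$ depends only on the characteristic $p$ of $k$, so we write $\beta_p(G)$. He proved $\beta_p(G)\ge\beta_0(G)$, with equality for almost all $p$, and raised the question whether the inequality can be strict when $p\nmid|G|$. Cziszter, Domokos and Szöllősi [CDS] found equality for all groups of order less than 32. Our main result, Theorem 6.2, is that the inequality can be strict for every $p\ge7$.

The examples are products of $PGL_2(q)$ with two large cyclic groups. The cyclic factors reduce the computation of the Noether number to the question whether a product of three spherical functions of $PGL_2(q)$ can have mean zero. We express this mean by Gauss sums. Then we choose $q$ such that it never vanishes in characteristic zero but does vanish modulo $p$.

A second theme is Weyl's theorem [We], by which the invariants of $\dim V$ vectors determine those of any number of vectors. Knop [Kn, 6.1] proved this for finite groups with $\dim V$ replaced by $\max(\dim V,\beta_p(G)/(p-1))$. Derksen and Makam [DM] treated connected reductive groups in large characteristic. Theorem 3.1 is a version for linearly reductive groups with no condition on $p$. It implies that $\beta_k(G)$ is attained on the regular representation. This was known for $p=0$ (Schmid [Sch]), for $p>|G|$ (Smith [Sm]) and for $p\ge\frac38|G|+1$ ([Kn, 7.5]).

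We begin with the comparison of $G$ and a subgroup $H$. Knop [Kn, 3.3] proved $\beta(A^G)\le[G:H]\,\beta(A(H)^H)$ for $\beta(A)\le1$ and $|G|$ invertible, and asked whether invertibility of $[G:H]$ suffices. Theorem 2.1 shows that it does. Cziszter and Domokos [CD1] obtained the bound $[G:H]\,\beta(A^H)$ for polynomial rings if $H$ is normal of invertible index, or if $[G:H]!$ or $|G|$ is invertible. We show that for general graded rings of invertible index this sharper form fails. For polynomial rings it is the "baby Noether gap" conjecture, which we do not settle.

## 2. The relative bound

Let $G$ act on the graded commutative ring $A$, and let $H\subseteq G$ be a subgroup. As in [Kn], $A(H)$ is the polynomial ring over $A$ in variables $x_h$, $h\in H$, of degree one, with $gx_h=x_{gh}$.

**2.1. Theorem.** *Assume $d:=[G:H]\in A^\times$. Then $\beta(A^G)\le d\,\beta(A(H)^H)$.*

*Proof:* Put $b:=\beta(A(H)^H)$. We run the argument of Fogarty and Benson (see [Kn, 2.1]) in the Brauer quotients
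$$\bar A^L:=A^L\Big/\sum_{L'\subsetneq L}\operatorname{tr}_{L'}^LA^{L'},\qquad L\subseteq H,$$
whose use in invariant theory goes back to [Fl2]. First we claim
$$\bar A^L_n=\sum_{j=1}^bA^H_j\,\bar A^L_{n-j}\quad\text{for }n\ge b.\tag{2.1}$$
Let $x_L:=\prod_{h\in L}x_h$. For $f\in A(H)^H$ let $c(f)\in\bar A^L$ be the class of the coefficient of $x_L$. If $f$ and $f'$ are invariants of positive degree in the $x_h$, then $c(ff')=0$. Indeed, the coefficient is a sum over the non-empty proper subsets of $L$, and $L$ fixes none of them.

Now let $a\in A^L_n$. Then $a$ is the coefficient of $x_L$ in $\operatorname{tr}_L^H(ax_L)$. Write this invariant as a sum of products of bihomogeneous invariants of degree $\le b$. A product contributes to $c$ only if exactly one factor involves the $x_h$. That factor has degree $<b$ with respect to $A$, so another factor lies in some $A_j^H$ with $1\le j\le b$. This proves (2.1).

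Let $\Omega$ be the set of $L$-fixed points in $G/H$. Then $|\Omega|$ is invertible in $\bar A^L$. This is clear for $L=1$. If $L\ne1$ is a $p$-group, then $p\bar A^L=0$ and $|\Omega|\equiv d\bmod p$. Otherwise $\bar A^L=0$, since it is killed by the index of every Sylow subgroup of $L$.

For $a\in A^H$ we have $\operatorname{tr}_H^Ga=\sum_{u\in\Omega}ua$ in $\bar A^L$. Choose homogeneous $a_v\in A^H$, $v\in\Omega$, of degrees between $1$ and $b$. Expanding
$$\sum_{u\in\Omega}\prod_{v\in\Omega}(va_v-ua_v)=0$$
shows that $\prod_v va_v$ lies in $\sum_{j=1}^{db}A^G_j\bar A^L$. For $n\ge db$ the multiples of these products span $\bar A_n^L$: apply (2.1) successively to the groups $vHv^{-1}\supseteq L$, $v\in\Omega$. Thus
$$A^L_n\subseteq\sum_{j=1}^{db}A^G_jA^L_{n-j}+\sum_{L'\subsetneq L}\operatorname{tr}^L_{L'}A_n^{L'}.$$
By induction on $|L|$ we get $\operatorname{tr}_L^HA_n^L\subseteq\sum_{j=1}^{db}A^G_jA^H_{n-j}$. Take $L=H$ and apply $d^{-1}\operatorname{tr}_H^G$. ∎

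**Example:** One cannot replace $A(H)$ by $A$. Let $k=\mathbb F_4$, $G=S_3$ and $H=\langle\sigma\rangle$ of order 2. Let $\sigma$ exchange variables $a_i$ and $b_i$, $1\le i\le n$, which have opposite non-trivial weights under $C_3$. Let $B$ be the polynomial ring modulo all $a_i^2,a_ib_i,b_i^2$ and all monomials of degree $n$ and non-trivial weight. For a monomial $m\ne1$ put $[m]:=m+\sigma m$. Then
$$[m][m']=[mm']+[m\,\sigma m'].$$
Obtain $A$ from $B$ by adjoining a $G$-fixed $j$-th root of every $G$-invariant $[m]$ of degree $j<n$.

In degrees $\ge2$, the class of $[m]$ modulo decomposable $H$-invariants depends only on the set of indices of $m$. So it is represented by a $j$-th power or by $0$, and $\beta(A^H)=1$. On the other hand, the linear form $[m]\mapsto1$ on $B^G_n$ kills all decomposable elements. Hence $\beta(A^G)\ge n$.

## 3. Weyl's theorem

In this section $G$ is any linearly reductive group over $k$. Let $U$ and $V$ be finite dimensional representations and $\ell:=\dim V$. A function $f(u,v_1,\dots,v_d)$ on $U\oplus V^{\oplus d}$ is *multilinear* if it is homogeneous in $u$ and linear in each $v_i$. Its *specializations* to $U\oplus V^{\oplus m}$ are the functions $f(u,v_{i_1},\dots,v_{i_d})$ with $1\le i_\nu\le m$.

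By linear reductivity, every multihomogeneous invariant is a specialization of a multilinear invariant. In characteristic zero one may take its complete polarization, and then the following is Weyl's theorem.

**3.1. Theorem.** *Let $S$ be a set of multilinear invariants whose specializations generate $k[U\oplus V^{\oplus\ell}]^G$. Then they generate $k[U\oplus V^{\oplus m}]^G$ for every $m$.*

*Proof:* For a module $X$ over the symmetric group $S_d$ let $X[m]$ be the space of $S_d$-coinvariants of $X\otimes(k^m)^{\otimes d}$. This functor is right exact. For $T:=k[U]_e\otimes(V^*)^{\otimes d}$, the space $T[m]$ is the component of bidegree $(e,d)$ of $k[U\oplus V^{\oplus m}]$. Since $G$ is linearly reductive, $T^G$ is a direct summand of the $S_d$-module $T$, and $T^G[m]$ is the space of invariants in $T[m]$.

Let $B\subseteq T^G$ be the $S_d$-submodule spanned by the products of elements of $S$ in disjoint sets of arguments. Put $Q:=T^G/B$. Then $Q[m]$ is the quotient of the invariants of bidegree $(e,d)$ by those generated by specializations of $S$. So $Q[\ell]=0$, and it suffices to show $Q=0$.

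Suppose $D$ is a simple quotient of $Q$. Then $D$ is a quotient of $T$, hence of $(k^\ell)^{\otimes d}$. Simple $S_d$-modules are self-dual over every field [Ja, 11.5]. Therefore
$$D[\ell]^*=\operatorname{Hom}_{S_d}\big((k^\ell)^{\otimes d},D^*\big)\ne0.$$
But $D[\ell]$ is a quotient of $Q[\ell]=0$. ∎

Taking for $S$ all multilinear invariants up to a given degree we get:

**3.2. Corollary.** *For all $m$ we have $\beta(k[U\oplus V^{\oplus m}]^G)\le\beta(k[U\oplus V^{\oplus\dim V}]^G)$.*

**3.3. Corollary.** *Let $G$ be finite with $|G|\in k^\times$, and let $R$ be its regular representation. Then $\beta_k(G)=\beta(k[R]^G)$.*

*Proof:* We may assume $k$ algebraically closed. Then $R$ contains each simple module $V$ exactly $\dim V$ times. Apply Corollary 3.2 to one isotypic component after another. ∎

## 4. Triple products for $PGL_2(q)$

From now on $q>3$ is a prime with $q\equiv3\bmod4$, and $G:=PGL_2(q)$. Let $K$ be a non-split torus, cyclic of order $m:=q+1$. Its normalizer $N$ contains $K$ with index 2. We use the character table of $G$ and Dickson's list of its subgroups. They give:

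- No element has order $>m$, and those of order $m$ generate conjugates of $K$.
- The only subgroups containing $K$ are $K$, $N$ and $G$.
- Irreducible representations are multiplicity free under $K$.

Put $T_+:=\mathbb F_q^\times$ and $T_-:=\{t\in\mathbb F_{q^2}\mid t^{q+1}=1\}$. Let $\phi_\pm$ be their quadratic characters, and $\phi:=\phi_+$ with $\phi(0)=0$. Then
$$\phi(t+t^{-1}+2)=\phi_\sigma(t)\ \ (t\ne-1),\qquad\phi(t+t^{-1}-2)=\sigma\phi_\sigma(t)\ \ (t\ne1)\tag{4.1}$$
for $t\in T_\sigma$.

We call a non-trivial irreducible representation *even* if it has an $N$-fixed vector. The even representations are the $\pi_\chi=\pi_{\chi^{-1}}$, where $\sigma=\pm1$ and $\chi\neq1$ is a character of $T_\sigma$ with $\chi(-1)=\sigma$. The representation $\pi_\chi$ is self-dual of dimension $q+\sigma$. Its character at $g\neq1$ is $\sigma\sum\chi(t)$, summed over all $t\in T_\sigma$ with $t+t^{-1}+2=\operatorname{tr}^2g/\det g$. Involutions are an exception: there the value is $2\sigma\chi(-1)$ if $g$ lies in a torus of type $\sigma$, and $0$ otherwise.

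Let $\omega_\chi(g)$ be the mean of this character over $gK$. It is the matrix coefficient of the $N$-fixed unit vector. Put $\eta:=\chi\phi_\sigma$, so that $\eta(-1)=-1$ and $\eta^2\ne1$. Define
$$\lambda_\chi(u):=-\sigma\sum_{t\in T_\sigma}\eta(t)\,\phi(t+t^{-1}-u),\qquad u\in\mathbb F_q.$$
These are the Legendre and Soto-Andrade sums (see [Ka]). By (4.1) we have $\lambda_\chi(\pm2)=1$. We recall their relation to $\omega_\chi$.

**4.1. Lemma.** *There is an $m$-to-one map $u$ from the cosets $gK\not\subseteq N$ onto $\mathbb F_q\setminus\{\pm2\}$ with $\omega_\chi(g)=\lambda_\chi(u)/m$ for all $\chi$.*

*Proof:* Write the matrix algebra as $\mathbb F_{q^2}\oplus\mathbb F_{q^2}j$ with $j^2=1$ and $jz=\bar zj$. The cosets in question are represented by $g=1+\zeta j$ with $\zeta\bar\zeta\ne0,1$. Put $u+2:=4/(1-\zeta\bar\zeta)$.

For $z\in K$ let $c:=z/\bar z+\bar z/z$. Then $\operatorname{tr}^2/\det$ takes at $gz$ the value $w+2:=(u+2)(c+2)/4$. So a given $w$ occurs $1-\phi(c^2-4)=1-\phi((w+2)(w-u))$ times. The one involution in $gK$ is split if and only if $\phi(u+2)=-1$. With (4.1) we get
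$$m\,\omega_\chi(g)=\sigma\sum_t\chi(t)\big(1-\phi_\sigma(t)\phi(t+t^{-1}-u)\big)=\lambda_\chi(u).\qquad∎$$

Fix three even representations with data $\chi_i,\sigma_i,\eta_i,\omega_i,\lambda_i$, and put
$$\Delta:=\frac{m^2}2\sum_{g\in G/K}\omega_1\omega_2\omega_3(g).$$
Then $\Delta=0$ if and only if the tensor product of the three fixed vectors has no $G$-invariant component. Lemma 4.1 gives
$$2\Delta=2q^2+4q+\sum_{u\in\mathbb F_q}\lambda_1\lambda_2\lambda_3(u).\tag{4.2}$$
We evaluate this by an analogue of the classical formula for the integral of three Legendre polynomials. Below, $\{i,j,k\}=\{1,2,3\}$ whenever the three letters occur together.

**4.2. Lemma.** *Let $Q=\prod_{k=0}^3(a_kX+b_kX')\neq0$ be a quartic defined over $\mathbb F_q$, and $\theta_i:=a_0a_ib_jb_k+b_0b_ia_ja_k$. Put*
$$\mathcal A(Q):=\sum_{\mathbb P^1(\mathbb F_q)}\phi(Q),\qquad\mathcal B(Q):=\sum_{U\in\mathbb F_q}\phi\Big(\prod_i(U+\theta_i)\Big).$$
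*If $Q=cR^2$, then $\mathcal B=-\phi(c\operatorname{disc}R)$ and $\mathcal A=\mathcal B+q\phi(c)$. Otherwise $\mathcal A=\mathcal B$.*

*Proof:* A substitution of determinant $D$ multiplies the differences of the $\theta_i$ by $D^2$. If $Q$ has distinct roots, then $Y^2=\prod(U+\theta_i)$ is the Jacobian of $Y^2=Q$ (see [Wl]), so both curves have the same number of points.

If $Q=cR^2$, then $(\theta_i)=(\theta+c\operatorname{disc}R,\theta,\theta)$ for some $\theta$, and the assertion is immediate. In the remaining case $Q$ has exactly one multiple root, so we may assume $Q=X'^2(aX^2+\dots)$. Then $(\theta_i)=(a,0,0)$, and both sums equal $-\phi(a)$. ∎

Let $\sigma:=(\sigma_1,\sigma_2,\sigma_3)$. Let $\mathcal E$ be the algebra of all families $z=(z_\epsilon)$ in $\mathbb F_{q^2}$, indexed by $\epsilon\in\{\pm\}^3$, with $z_\epsilon^q=z_{\sigma\epsilon}$. It is $\mathbb F_q^8$ or $\mathbb F_{q^2}^4$. Write $z_0,z_1,z_2,z_3$ for the coordinates at $(+++),(+--),(-+-),(--+)$, and $z_k'$ for those at the opposite vertices. Consider the torus
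$$\mathbb S:=\Big\{(z,y)\in\mathcal E^\times\times\mathbb F_q^\times\ \Big|\ y^2=\prod_\epsilon z_\epsilon\Big\}$$
and its homomorphism $t$ to $T_{\sigma_1}\times T_{\sigma_2}\times T_{\sigma_3}$ given by $t_i:=z_0z_iz_j'z_k'/y$.

Put $\eta(t):=\prod\eta_i(t_i)$. The character $\eta(t)\phi(y)$ of $\mathbb S$ is trivial on $(1,-1)$. So it is a function of $z$, and it has two extensions $\xi,\xi'$ to $\mathcal E^\times$. Let $g(\xi)$ be the Gauss sum over $\mathcal E$, and $J(\xi):=g(\xi)/q^2$.

**4.3. Theorem.** $2\Delta=2q^2-J(\xi)-J(\xi')$.

*Proof:* Let $L\subset\mathcal E$ be the subalgebra defined by $z_k=z_k'$, with norm $\operatorname{Nm}$. Let $E$ be the subalgebra of all $e$ with $e_k=X$ and $e_k'=X'$ independent of $k$. With $\rho_k:=z_k'/z_k$ we have
$$t_jt_k=\rho_i/\rho_0,\qquad t_j/t_k=\rho_k/\rho_j.\tag{4.3}$$
Hence the kernel of $t$ is the torus of all $(le,\operatorname{Nm}(l)X^2X'^2)$. It has $|L^\times||E^\times|/(q-1)$ rational points, and $t$ is surjective on rational points.

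Consider the $\mathbb F_q$-valued quartic $Q_z(e):=\prod_k(z_kX+z_k'X')$ on the plane $E$. In the coordinates $X,X'$ it has $\theta_i=yw_i$, where $w_i:=t_i+t_i^{-1}$. These coordinates are rational if $\sigma_1\sigma_2\sigma_3=1$. Otherwise they differ from rational ones by a substitution with $D^2$ a non-square. So
$$\phi(y)\mathcal B(Q_z)=\sigma_1\sigma_2\sigma_3\sum_u\phi\Big(\prod_i(w_i-u)\Big),\tag{4.4}$$
and $\sum_u\lambda_1\lambda_2\lambda_3=-\sum_t\eta(t)\phi(y)\mathcal B(Q_z)$. Here $(z,y)$ is any preimage of $t$. Lemma 4.2 turns this into
$$\sum_u\lambda_1\lambda_2\lambda_3=-\sum_t\eta(t)\phi(y)\mathcal A(Q_z)+q\sum_{t:\,Q_z=cR^2}\eta(t)\phi(yc).\tag{4.5}$$

By (4.3), the last sum runs over the six lines $t_j=t_k=\pm1$. Consider $t=(t_1,1,1)$ with $t_1\ne1$. The roots of $R$ belong to the pairs of factors $\{0,1\}$ and $\{2,3\}$, so they are rational if and only if $\sigma_2\sigma_3=1$. Comparing (4.4) with Lemma 4.2 gives
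$$\phi(yc)=\sigma_1\phi(w_1-2)=\phi_{\sigma_1}(t_1).$$
Also $\phi(yc)=1$ at $(1,1,1)$. So the sum over this line is $\sum\chi_1(t_1)=0$, and the union of the three lines through $(1,1,1)$ contributes $-2$. The other three lines are disjoint from these. They contribute $-2$ as well, by the symmetry $y\mapsto-y$. Thus the last term of (4.5) is $-4q$.

In the first term write $\mathcal A(Q_z)=\frac1{q-1}\sum_{e\neq0}\phi(Q_z(e))$. For non-invertible $e$, the function $\phi(yQ_z(e))$ is a quadratic character of $\mathbb S$. It contributes nothing since $\eta^2\ne1$. Invertible $e$ can be absorbed into $z$. Hence
$$\sum_t\eta(t)\phi(y)\mathcal A(Q_z)=\frac1{|L^\times|}\sum_{z\in\mathcal E^\times}(\xi+\xi')(z)\,\phi\big(\operatorname{Nm}(z+z')\big),$$
where $z+z':=(z_k+z_k')_k\in L$.

The restriction of $\xi$ to $L^\times$ is $\phi\circ\operatorname{Nm}$. Its Gauss sum is $q^2$, because $L$ is $\mathbb F_q^4$ or $\mathbb F_{q^2}^2$. Substitute $z\mapsto lz$ in $g(\xi)$ and average over $l\in L^\times$. This shows that the last display equals $J(\xi)+J(\xi')$. Now use (4.2). ∎

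## 5. Vanishing of triple products

Fix a prime above $q$, with valuation $v$ normalized by $v(q)=1$ and Teichmüller character $\Theta$. We label the character $\Theta^{-(q^2-1)a}$ of $\mathbb F_{q^2}^\times$ by $a\in\mathbb Q/\mathbb Z$. All our tori split over $\mathbb F_{q^2}$. Composing with the norm, we attach to $\chi_i$ a label $x_i\neq0$ of the same order, and to $\xi$ eight labels $\delta_k,\delta_k'$. Restriction to one-parameter subgroups of $\mathbb S$ gives
$$\delta_k+\delta_k'=\tfrac12,\qquad\delta_0+\delta_1+\delta_2+\delta_3=0,\qquad\delta_0+\delta_i=x_i.$$
Passing from $\xi$ to $\xi'$ adds $\frac12$ to each $\delta_k$.

We have $|J(\xi)|\le q^2$, with equality if and only if no $\delta_k$ lies in $\frac12\mathbb Z$. In that case put $\operatorname{sq}(y):=\operatorname{sgn}\sin2\pi y$. By Stickelberger's theorem [BEW, Ch. 11], $v(g(\xi))$ is the sum of the fractional parts of the eight labels. So for $j$ prime to $q^2-1$,
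$$v(J(\xi^j))=2-\tfrac12\sum_k\operatorname{sq}(j\delta_k).\tag{5.1}$$
By Theorem 4.3, $\Delta=0$ forces $J(\xi)=J(\xi')=q^2$. Therefore it forces
$$\delta_k\notin\tfrac12\mathbb Z\ \text{ for all }k,\quad\text{and}\quad\sum_k\operatorname{sq}(j\delta_k)=0\ \text{ for all $j$ prime to the order of }\delta.\tag{5.2}$$

The next proof uses the equidistribution of torsion points, as in [Bi].

**5.1. Lemma.** *With finitely many exceptions, every $\delta\in(\mathbb Q/\mathbb Z)^4$ with sum zero that satisfies (5.2) is of one of the following types.*

*(a) $\delta_k+\delta_l=0$ for some $k\ne l$.*

*(b) $\delta$ is a permutation of $(y,y+\frac13,y+\frac23,-3y)$.*

*Proof:* Suppose there are infinitely many exceptions. Let $\mathcal H\subseteq(\mathbb R/\mathbb Z)^4$ be minimal among the closed subgroups containing infinitely many of them, and let $\delta$ run through those. If a character $\rho$ of $\mathcal H$ is non-trivial on $\mathcal H^0$, then by minimality the order $r$ of $\rho(\delta)$ tends to infinity. The mean of $\rho$ over the unit multiples $j\delta$ is $\mu(r)/\varphi(r)$, which tends to $0$. So every weak limit of the uniform measures on these multiples is $\mathcal H^0$-invariant. Hence the exceptions are dense in some component of $\mathcal H$.

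On this component $\sum\operatorname{sq}(\delta_k)$ vanishes wherever no coordinate lies in $\frac12\mathbb Z$. Thus through some exception $(d_k)$ there is a circle $\delta_k(t)=c_kt+d_k$ on which it vanishes almost everywhere. Here the $c_k$ are integers with sum $0$, not all zero.

The Fourier series of $\operatorname{sq}(y)$ is proportional to $\sum_{r\text{ odd}}e^{2\pi iry}/r$. Let $c$ be the least non-zero $|c_k|$. The coefficient at frequency $c$ gives
$$\sum_{c_k=\pm c}\pm e^{\pm2\pi id_k}=0.$$
If there are three terms, their $c_k$ have the same sign, and we get (b).

If there are two or four terms, then two of them cancel. So $\delta_k(t)+\delta_l(t)=0$, which is (a), or $\delta_k(t)-\delta_l(t)=\frac12$. In the latter case $\operatorname{sq}(\delta_k)+\operatorname{sq}(\delta_l)=0$. The other two coordinates $\delta_{k'},\delta_{l'}$ are not both constant, so the same argument applies to them. If they also differ by $\frac12$, then $2(\delta_k+\delta_{k'})=0$. This gives (a) for the pair $k,k'$ or for the pair $l,k'$. ∎

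**5.2. Theorem.** *For every prime $p\ge7$ there is a prime $q\equiv3\bmod4$ with $p\nmid|G|$ and the following properties.*

*(i) $\Delta\ne0$ for any three distinct even representations.*

*(ii) There are three distinct even representations whose tensor product has a one-dimensional space of invariants and whose $\Delta$ is an integer divisible by $p$.*

*Proof:* Let $B\ge p$ bound the orders of the exceptions in Lemma 5.1. By Chebotarev's theorem for ray class fields of $\mathbb Q(\sqrt{-10})$, there is a prime $q=a^2+10b^2$ with
$$a\equiv b\equiv1\bmod1800,\qquad a\equiv2,\ b\equiv0\bmod r\ \text{ for all primes }7\le r\le B.$$
Then $q-1=10q_+$ and $q+1=12q_-$, where $q_\pm$ has no prime factor $\le B$. In particular $p\nmid|G|$.

(i) Suppose $\Delta=0$. Type (a) is impossible since $x_i\ne0$.

In type (b), the $x_i$ are, up to sign, $2y$, $2y+\frac13$ and $2y+\frac23$. The order of $x_i$ is prime to $6$ if $\sigma_i=1$, and divisible by $4$ if $\sigma_i=-1$. So all $\sigma_i=-1$. Then $\mathcal E=\mathbb F_{q^2}^4$, and $\xi$ has components $\rho,\rho\nu,\rho\nu^2,\rho^{-3}$. Here $\nu$ is cubic and $\rho$ restricts to $\phi$ on $\mathbb F_q^\times$. The Hasse–Davenport product formula [BEW, Ch. 11] gives
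$$g(\xi)=\rho^{-3}(3)\,q^2\,g(\rho^3)g(\rho^{-3})=\phi(-3)\,q^4=-q^4,$$
since $q\equiv2\bmod3$. This contradicts $J(\xi)=q^2$.

So $\delta$ has order $\le B$, and up to sign $x_i\in\{\frac15,\frac25,\frac14,\frac1{12},\frac5{12}\}$. The triple $(\frac1{12},\frac5{12},\frac34)$ is of type (b). Up to signs and order, every other triple is Galois conjugate to one of
$$(\tfrac15,\tfrac25,\tfrac14),\quad(\tfrac15,\tfrac25,\tfrac5{12}),\quad(\tfrac14,\tfrac25,\tfrac5{12}),\quad(\tfrac1{12},\tfrac25,\tfrac5{12}).$$
These satisfy the strict triangle inequalities. So the three numbers $\delta_i=\frac12(x_i-x_j-x_k)$ lie in $(-\frac12,0)$, contradicting (5.2).

(ii) Take $x=(\frac15,\frac25,\frac14)$, so that $\sigma=(+,+,-)$. The product of the three characters is supported on unipotent elements. Its mean is $\big((q+1)^2(q-1)-(q^2-1)\big)/|G|=1$.

The set of the three representations is Galois stable, so $2\Delta\in\mathbb Z$. Modulo a prime above $5$ we have, for $u\neq\pm2$,
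$$\lambda_1(u)\equiv-\sum_{t\ne0}\phi(t^2-ut+1)=2\equiv m.$$
So $\omega_1\equiv1$, and the orthogonality of $\omega_2$ and $\omega_3$ gives $5\mid2\Delta$.

Thus $J(\xi)+J(\xi')$ is a non-zero integer. We may take $\delta=-\frac1{40}(23,9,1,7)$. Both summands then have absolute value $q^2$, so they are complex conjugate. They lie in $\mathbb Q(e^{2\pi i/40})$.

The set $\{1,7,9,23\}$ is a subgroup of $(\mathbb Z/40)^\times$. By (5.1), $v(J(\xi^j))$ is $3$ for $j\equiv1,7,9,11,13,19,23,37\bmod 40$, and it is $1$ for the other units. The listed classes are those that fix $\sqrt{-10}$. Hence $J(\xi)$ lies in $\mathbb Q(\sqrt{-10})$ and equals $\pm q(a\pm b\sqrt{-10})^2$. So $\Delta$ is $2qa^2$ or $20qb^2$. Since $5\nmid a$, we get $\Delta=20qb^2$, which is divisible by $p$. ∎

## 6. Free tensors

Let $\Gamma$ be a finite group and $k$ algebraically closed with $|\Gamma|\in k^\times$. Let $W_1,\dots,W_d$ be $\Gamma$-modules. For $S\subseteq\{1,\dots,d\}$ let $e_S$ be the operator on $W_1\otimes\dots\otimes W_d$ that averages over $\Gamma$ acting on the factors in $S$ only. We write $e$ if $S$ is everything. A tensor $f\ne0$ is *free*, of *length* $d$, if $e_Sf=0$ for all $S\ne\emptyset$.

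**6.1. Lemma.** *The maximal length of a free tensor is $\beta_k(\Gamma)-1$. In particular, it is less than $|\Gamma|$.*

*Proof:* By [Kn, 3.11] or [CD2], $\beta_k(\Gamma)-1$ is the maximal top degree of the algebras $k[V]/k[V]^\Gamma_+k[V]$. A non-zero linear form on the degree $d$ part of such an algebra pulls back to a free tensor in $V^{\otimes d}$. Conversely, a free tensor is a non-zero linear form on the multilinear part of this algebra for $V=\bigoplus W_i$. ∎

**6.2. Theorem.** *Let $p\ge7$, and let $q$ be as in Theorem 5.2. Let $s$ be a sufficiently large prime, and let $n$ be a prime that is sufficiently large in terms of $s$. Then*
$$\Gamma:=PGL_2(q)\times C_{s^8n}\times C_s$$
*has order prime to $p$, and*
$$\beta_0(\Gamma)=(q+1)s^8n+2s+1<\beta_p(\Gamma).$$

*Proof of the lower bounds:* Put $M:=ms^8$. Choose vectors in $\Gamma$-modules as follows.

- The group $K\times C_{s^8n}$ acts on $v_1$ by a faithful character, and $C_s$ acts trivially.
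- The group $N\times C_s$ acts on $v_2$ by a faithful character of $N/K\times C_s$, and $C_{s^8n}$ acts trivially.
- The vectors $w_1,w_2,w_3$ are the $N$-fixed vectors in the representations of 5.2(ii). The cyclic groups act trivially on them.

Consider
$$f:=v_1^{\otimes(Mn-1)}\otimes v_2^{\otimes(2s-1)}\otimes w_1\otimes w_2\otimes w_3.$$
If $S$ contains a copy of $v_1$, then $K\times C_{s^8n}$ acts on the $S$-part by a non-trivial character. If $S$ contains no $v_1$ but a copy of $v_2$, then $N\times C_s$ does. In both cases $e_Sf=0$. The same holds if $S$ consists of one or two of the $w_i$, as their representations are non-trivial, self-dual and distinct. Omitting $w_3$ we get a free tensor in every non-modular characteristic. So $\beta_0(\Gamma)\ge Mn+2s+1$.

In characteristic $p$ let $w:=w_1\otimes w_2\otimes w_3$. The three representations occur once in $k[G/N]$, so they carry invariant non-degenerate symmetric forms. The operator $e$ is the orthogonal projection onto a non-isotropic line. The number $\langle ew,ew\rangle=\langle w,ew\rangle$ is a multiple of $\Delta$, hence zero. So $ew=0$ and $f$ is free. This gives $\beta_p(\Gamma)\ge Mn+2s+2$. ∎

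## 7. The upper bound

It remains to show that over $\mathbb C$ the group $\Gamma$ has no free tensor of length $Mn+2s+1$. Throughout, $s$ is large and $O(1)$ denotes a quantity bounded independently of $s$.

Given elements $\tau_i\in\mathbb Z/s$, put $\tau_S:=\sum_{i\in S}\tau_i$, and call $S$ *balanced* if $\tau_S=0$. By the Cauchy–Davenport theorem, $l$ non-zero elements have at least $\min(s,l+1)$ subset sums. If they include $r$ disjoint pairs $\tau\ne\pm\tau'$, they have at least $\min(s,l+1+r)$.

**7.1. Lemma.** *Let $z_i\ne0$, $i\in I$, be $K$-fixed vectors in $G$-modules, and let $\tau_i\in\mathbb Z/s$. Assume that $|I|\ge2s-O(1)$ and that $e(\bigotimes_{i\in S}z_i)=0$ for all balanced $S\neq\emptyset$. Then $|I|\le2s+1$, and every $z_i$ is an eigenvector of $N$.*

*Proof:* Replace each $z_i$ by a non-zero projection to an irreducible summand. Then $N/K$ acts on it by a sign, and we call $i$ even or odd accordingly. If the original $z_i$ is not an eigenvector, either sign can be achieved. The sign and $\tau_i$ together form an element $h_i\in\mathbb Z/2s$. Call $S\neq\emptyset$ *null* if $\sum_Sh_i=0$. Call $i$ *trivial* if its representation is trivial.

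*(1) There are no three disjoint null sets.* Their three tensors would be $N$-fixed. Project each to an irreducible summand. By the hypothesis, we obtain three distinct even representations with $\Delta=0$. This contradicts 5.2(i).

*(2) A null set has at least one and at most $O(1)$ non-trivial members.* The mean over $G$ of the product of the matrix coefficients of its unit vectors must vanish. This product is $1$ on $N$. Outside $N$ each non-trivial factor has absolute value less than $1$, since $N$ is the stabilizer of the line through $z_i$. As $G$ has only finitely many irreducible representations, the claim follows.

*(3) There are only $O(1)$ even indices.* The trivial indices are even and contain no null set, so there are fewer than $s$ of them. Hence we can fix a set $P$ of $O(1)$ non-trivial indices, of even total sign, that exceeds the bound in (2). Divide the other indices into even singletons and pairs of odd ones, with at most one left over. By (1), at most two of these blocks are balanced. Fewer than $s-1$ are unbalanced, since otherwise $P$ would extend to a null set. So there are at most $s$ blocks, which proves (3).

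By (2) and (3), null sets have $O(1)$ elements. Removing at most two of them leaves a zero-sum free sequence of length $2s-O(1)$. A zero-sum free sequence of length $l>s$ in $\mathbb Z/2s$ contains some element at least $2l-2s+1$ times [BEN]. This element has order $2s$, so we may normalize it to be $1$.

Every $h_i$ is now represented by an integer of size $O(1)$. Otherwise it would form a large null set with copies of $1$. In particular, changing the sign of one index, which adds $s$ to $h_i$, is impossible. So all the original $z_i$ are eigenvectors.

By (1), at most two $h_i$ are $\le0$. The positive $h_i$ have sum less than $2s$, for otherwise they would contain a large null set. Hence $|I|\le2s+1$. ∎

Put $Z:=C_{s^8}\times C_s$ and $H:=G\times Z$, so that $\Gamma=H\times C_n$. We write $v^j$ for $v^{\otimes j}$, and $C_0:=2|G|$.

Let $v\ne0$ lie in an irreducible $H$-module, and let the stabilizer $H_v$ of its line act by the character $\psi$. The orbit of the line has at most $|G|$ points. So forms of degree $j\ge C_0$ can be prescribed to first order along this orbit. In particular, for $j\ge C_0$:

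**(I)** The vectors $(gv)^j$, $g\in H/H_v$, are linearly independent. Moreover, $e(v^j\otimes y)=0$ if and only if $y$ has no component on which $H_v$ acts by $\psi^{-j}$.

For a tensor in $V_0^{\otimes D}\otimes W_1\otimes\dots\otimes W_c$ we write $e_{j,S}$ for averaging on $j$ copies of $V_0$ and the factors $W_i$, $i\in S$. The next lemma uses products of $n$ invariants in the same way as the generalized Noether numbers of [CD1], [CD2].

**7.2. Lemma.** *Suppose that, for infinitely many $n$, the group $H\times C_n$ has a free tensor of length $Mn+2s+1$. Then there are irreducible $H$-modules $V_0,W_1,\dots,W_c$, a vector $v\in V_0$ with $H_v=K\times Z$ and $\psi$ of order $M$, and a non-zero tensor*
$$f=\sum_{g\in G/K}(gv)^D\otimes w_g,\qquad w_g\in W_1\otimes\dots\otimes W_c,$$
*with the following properties. For some $n\geq1$ with $D+c\ge Mn+2s+1$, the tensor $f$ is annihilated by every product of $n$ $H$-invariants of positive degree. Furthermore, for all $g$,*
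$$e_{j,S}\big((gv)^j\otimes w_g\big)=0\quad\text{if }S\ne\emptyset\text{ and }j+|S|\le M.\tag{7.1}$$

*Proof:* Among any $n$ $H$-invariants that are $C_n$-eigenvectors, some non-empty subproduct is $C_n$-invariant. So there is an $H$-module $V$ such that, for $R:=\mathbb C[V]$, the quotient $R/(R^H_+)^nR$ is non-zero in degree $Mn+2s+1$.

Write $V=\bigoplus W\otimes\mathbb C^{r_W}$. By Cauchy's formula, the $GL(r_W)$-constituents of this quotient have at most $\dim W$ rows. So we may take for $V$ the regular representation, independently of $n$. Decompose $V$ into irreducible summands and grade $R$ accordingly.

Call a multihomogeneous linear form $f\ne0$ on $R$ *$n$-admissible* if it kills $(R^H_+)^nR$ and its *excess* $\deg f-Mn$ is at least $2s+1$. Such forms exist for arbitrarily large $n$. Let $F$ be a multihomogeneous invariant of positive degree $\le M$ with $Ff:=f(F\,\cdot)\ne0$. Then $Ff$ is $(n-1)$-admissible. Its excess is not smaller than that of $f$, and it is larger if $\deg F<M$.

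For a vector $v\neq0$ in an irreducible summand, $\psi$ has order $m'\le m$ on $H_v\cap G$. By (I), some invariant of degree $m's^8\le M$ does not vanish at $v$. So $R$ is a finite module over the algebra generated by the invariants of degree $\le M$. Hence the excess is bounded independently of $n$.

Let $V_0$ be a summand in which $f$ has maximal degree $D$. Apply invariants of degree $\le M$ that do not involve $V_0$, as long as the result is non-zero. This leaves $D$ unchanged and makes the total degree in the other summands bounded independently of $n$. Next apply invariants of degree $\le M$ that involve another summand, or have degree $<M$, as long as possible. This takes a bounded number of steps. So we may assume that $D$ is arbitrarily large and that $f$ is annihilated by all multihomogeneous invariants of positive degree $\le M$, except those in $\mathbb C[V_0]_M$.

Let $Y\subseteq\mathbb P(V_0)$ be the scheme defined by the invariants of positive degree $<M$, and let $[v]\in Y$. If $\psi$ had order $<M$, then (I) would give an invariant of degree $m's^8<M$ or $M/s$ that does not vanish at $v$. So $\psi$ has order $M$. After conjugation $H_v\cap G\supseteq K$, and equality holds since the characters of $N$ and $G$ have order $\le2$.

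As $V_0$ is multiplicity free under $K$, the scheme $Y$ has at most $m|G|$ points, and the tangent space of $\mathbb P(V_0)$ at $[v]$ is a sum of non-trivial characters of $K$. Every such character has the form $\psi^{is^8}$ with $0<i<m$. By first order interpolation, the differentials of the invariants of the degrees $is^8$ span the cotangent space. So $Y$ is reduced.

For large $D$ we conclude that $f=\sum_{[v]\in Y}v^D\otimes w_v$. Here the $w_v$ are symmetric tensors in the other summands. Now apply an invariant of degree $M$ that is non-zero on one orbit occurring in $f$ and zero on the rest of $Y$. This leaves a single orbit.

Finally, we have $e_{j,S}f=0$ in the range of (7.1). By (I) for the remaining $D-j$ copies of $V_0$, this holds term by term. ∎

*Proof of the upper bound in Theorem 6.2:* Assume that it fails for infinitely many $n$, and take $f$ as in Lemma 7.2. Put $I:=\{1,\dots,c\}$ and $E:=D-Mn$, so that
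$$E+c\ge2s+1.\tag{7.2}$$
Identify the character group of $K\times Z$ with $\mathbb Z/M\oplus\mathbb Z/s$ such that $\psi=(1,0)$ and $(0,1)$ is trivial on $K$. After translating $f$ we may assume $w_1\ne0$. Expand $w_1$ in products of weight vectors, and fix a product $u=u_1\otimes\dots\otimes u_c$ that occurs. Let $u_i$ have weight $(a_i,\tau_i)$. The element $\tau_i$ and the class of $a_i$ modulo $s^8$ depend only on $W_i$.

*Step 1: three inequalities.* Let $S\ne\emptyset$ be balanced with $|S|\le M/2$. By (7.1) and (I), the class $a_S:=\sum_Sa_i$ is not congruent to $-j$ for any $j$ with $C_0\le j\le M-|S|$. So it has an integer representative, again written $a_S$, with
$$-C_0<a_S<|S|.\tag{7.3}$$
If $a_S\le0$, group the factors in $S$ with $-a_S$ copies of $v$. Then $Z$ acts trivially on this block. By (7.1), disjoint blocks of total size $\le M$ yield a free tensor for $G$ after contracting the unused factors. By Lemma 6.1:
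$$\text{fewer than $|G|$ disjoint non-empty balanced sets, of total size $\le M/2$, have }a_S\le0.\tag{7.4}$$
Among any $s^3$ indices there are $s$ with the same $\tau_i$ and the same $a_i$ modulo $s$. They form a balanced set with $a_S=0$, by (7.3). Hence $c<|G|s^3$, and the size restrictions above are void.

In particular $E>-M/2$. Let $F\in\mathbb C[V_0]_M$ be an invariant with $F(v)=1$. Replacing $f$ by $F^{n-1}f$, we may assume that $D=M+E$ and that $f$ is a free tensor for $H$. Condition (7.1) is unaffected. We claim
$$E+a_S<C_0\quad\text{for every balanced $S$, including }S=\emptyset.\tag{7.5}$$
It suffices to treat $a_S\ge0$. Put $j:=M-a_S$. If $D-j\ge C_0$, then $e_{j,S}f=0$ holds term by term, and this contradicts (I).

From (7.2) and (7.5) we get $c\ge2s-O(1)$. Together with (7.3) they also show:
$$\text{if }c\le2s+O(1),\text{ then }|a_S|=O(1)\text{ for all balanced }S.\tag{7.6}$$
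By (7.3) and (7.4), fewer than $|G|$ indices have $\tau_i=0$.

*Step 2: an averaging identity.* Let $P\subset I$ have bounded size. We claim that there are balanced sets $S_\nu,S'_\nu$, $\nu\in\mathbb Z/s$, whose indicator functions satisfy
$$s\,1_P=\sum_\nu(1_{S_\nu}-1_{S'_\nu}).\tag{7.7}$$
Suppose first that $I\setminus P$ contains a set $Q$ of $s$ indices with the same $\tau_i\ne0$. Order $Q$ cyclically. Let $S_\nu$ be the union of $P$ with the interval starting at $\nu$ whose length $l<s$ makes the union balanced. Take $S'_\nu=Q$ for $l$ values of $\nu$, and $S'_\nu=\emptyset$ otherwise. This gives (7.7).

Suppose there is no such $Q$. At least $2s-C$ indices outside $P$ have $\tau_i\ne0$, where $C=O(1)$. They contain $C$ disjoint pairs with $\tau_i\ne\pm\tau_j$. For otherwise all but $O(1)$ of the $\tau_i$ would equal $\tau$ or $-\tau$, for some $\tau$. Then $c\le2s+O(1)$, and there would be $s-O(1)$ disjoint balanced pairs. By (7.4) all but $|G|$ of them have $a_S\ge1$, and their union contradicts (7.6).

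By Cauchy–Davenport, $I\setminus P$ therefore contains two disjoint sets, each having every residue as a subset sum. Choose subsets $Q_\nu$ of the first and $Q'_\nu$ of the second with sum $\nu$. Then
$$S_\nu:=P\cup Q_\nu\cup Q'_{-\nu-\tau_P},\qquad S'_\nu:=Q_\nu\cup Q'_{-\nu}$$
satisfy (7.7).

*Step 3: integral weights.* For $P=\{i\}$, (7.7) shows that $sa_i$ is congruent modulo $M$ to an integer of size $O(s^4)$. So $a_i\equiv\alpha_i\bmod ms^7$ for an integer $\alpha_i=O(s^3)$. For balanced $S$, the integers $a_S$ and $\alpha_S:=\sum_S\alpha_i$ are congruent modulo $ms^7$ and of size $O(s^6)$. So they are equal.

The integer $\alpha_i$ is determined by $a_i$ modulo $s^7$, hence by $W_i$. It determines the $K$-weight of $u_i$. So $u$ is, up to a scalar, the only product that occurs in $w_1$. The same argument applies to the translates of $f$. Therefore
$$f=\sum_{g\in G/K}\mu_g\,g(v^D\otimes u)$$
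with scalars $\mu_g$, not all zero.

*Step 4: most weights are non-positive.* Let $I_+$ and $I_-$ be the sets of indices with $\alpha_i>0$ and $\alpha_i\le0$. We claim $|I_-|\ge2s-O(1)$. By (7.3), $I_+$ has no non-empty balanced subset, so $|I_+|<s$.

Suppose that $I_-$ has at least $s+C_0$ members with $\tau_i\ne0$. Fewer than $C_0$ of these have $\alpha_i<0$. Otherwise $C_0$ of them would extend, inside $I_-$, to a balanced set violating (7.3). So we can extend $I_+$ to a balanced set using only indices with $\alpha_i=0$. Then (7.5) gives $E+|I_+|<C_0$, and the claim follows from (7.2).

In the opposite case $c\le2s+O(1)$. By (7.6) and (7.7) there is a constant $C'$, independent of the bound on $|P|$, with $|\alpha_P|\le C'$. Applying this to sets of size $C'+1$ shows $|I_+|\le C'$. The claim follows again.

*Step 5: conclusion.* For $i\in I_-$ the vector $z_i:=u_i\otimes v^{-\alpha_i}$ is fixed by $K$. By (7.1) these vectors satisfy the hypothesis of Lemma 7.1. A tensor product with a factor $v$ is not an eigenvector of $N$. Hence $\alpha_i=0$ for all $i\in I_-$, and $|I_-|\le2s+1$.

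Put $E':=E+\alpha_{I_+}$. Then (7.2) gives
$$E'+|I_-|\ge2s+1,\tag{7.8}$$
so $E'\ge0$.

Let $T\subseteq I_-$ with $\tau_T=\tau_I$, and put $u_T:=\bigotimes_{i\in T}u_i$. The set $S:=I\setminus T$ is balanced with $a_S=\alpha_{I_+}$. For $j:=M-a_S$ we have $D-j=E'$, and $e(v^j\otimes u_S)\ne0$ by (I). So $e_{j,S}f=0$ means
$$\sum_{g\in G/K}\mu_g\,g(v^{E'}\otimes u_T)=0.\tag{7.9}$$
Define a function $y$ on $G$ by $y(gh):=\mu_g\psi(h)^{-E'}$ for $h\in K$. Let $G$ act on functions by right translation. Then $z_0:=y\otimes v^{E'}$ is a non-zero $K$-fixed vector, and (7.9) says $e(z_0\otimes u_T)=0$.

With $\tau_0:=-\tau_I$, Lemma 7.1 therefore applies to $\{0\}\cup I_-$. It gives $E'=0$ and $|I_-|\le2s$, contradicting (7.8). ∎

**Remark:** We have not made the constant $B$, and hence the group $\Gamma$, explicit. We do not know whether $\beta_p(G)>\beta_0(G)$ occurs with $p\nmid|G|$ for $p=2,3,5$.

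## References

[BEN] Bovey, J. D.; Erdős, P.; Niven, I.: Conditions for a zero sum modulo $n$. *Canad. Math. Bull.* **18** (1975), 27–29

[BEW] Berndt, B.; Evans, R.; Williams, K.: Gauss and Jacobi Sums. New York: Wiley 1998

[Bi] Bilu, Yu.: Limit distribution of small points on algebraic tori. *Duke Math. J.* **89** (1997), 465–476

[CD1] Cziszter, K.; Domokos, M.: Groups with large Noether bound. *Ann. Inst. Fourier* **64** (2014), 909–944

[CD2] Cziszter, K.; Domokos, M.: On the generalized Davenport constant and the Noether number. *Cent. Eur. J. Math.* **11** (2013), 1605–1615

[CDS] Cziszter, K.; Domokos, M.; Szöllősi, I.: The Noether numbers and the Davenport constants of the groups of order less than 32. arXiv:1702.02997

[DM] Derksen, H.; Makam, V.: Weyl's polarization theorem in positive characteristic. arXiv:1803.03602

[Fl1] Fleischmann, P.: The Noether bound in invariant theory of finite groups. *Adv. Math.* **156** (2000), 23–32

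[Fl2] Fleischmann, P.: Relative trace ideals and Cohen–Macaulay quotients of modular invariant rings. In: *Computational methods for representations of groups and algebras*. Progr. Math. **173**, Basel: Birkhäuser 1999

[Fo] Fogarty, J.: On Noether's bound for polynomial invariants of a finite group. *Electron. Res. Announc. Amer. Math. Soc.* **7** (2001), 5–7

[Ja] James, G. D.: The Representation Theory of the Symmetric Groups. Lecture Notes in Math. **682**, Berlin: Springer 1978

[Ka] Kable, A.: Legendre sums, Soto-Andrade sums and Kloosterman sums. *Pacific J. Math.* **206** (2002), 139–157

[Kn] Knop, F.: On Noether's and Weyl's bound in positive characteristic. arXiv:math/0207194

[N] Noether, E.: Der Endlichkeitssatz der Invarianten endlicher Gruppen. *Math. Ann.* **77** (1916), 89–92

[Sch] Schmid, B.: Finite groups and invariant theory. In: *Topics in invariant theory*. Lecture Notes in Math. **1478**, Berlin: Springer 1991, 35–66

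[Sm] Smith, L.: On a theorem of Barbara Schmid. *Proc. Amer. Math. Soc.* **128** (2000), 2199–2201

[We] Weyl, H.: The Classical Groups. Princeton: Princeton University Press 1939

[Wl] Weil, A.: Remarques sur un mémoire d'Hermite. *Arch. Math.* **5** (1954), 197–202
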